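\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mV}{\mathrm{Var}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf Conditional Independence Testing for Discrete Distributions:\\ A Short Proof of the Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the U-statistic tests of Canonne, Diakonikolas, Kane and Stewart for conditional independence of discrete variables. Kim, Neykov, Balakrishnan and Wasserman showed that these tests keep their sample complexity when the sample size is fixed, and when the critical value comes from Monte Carlo permutations. Their proof adapts several earlier analyses written for Poisson sampling. We give a short, self-contained proof of both theorems, for the unweighted and the weighted statistic at once. One moment bound controls the original and the permuted statistic, and one application of the Cauchy--Schwarz inequality yields every term of the rate. The proof works for any number of permutations with which the test is able to reject.
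\end{abstract}

\section{Introduction}

Conditional independence (CI) of $X$ and $Y$ given $Z$ is a basic hypothesis in the analysis of contingency tables, graphical models and causal structure. When the variables have many categories, most cells of the table are empty and asymptotic theory says little. The natural question is then how many observations are needed to detect a departure of a given size from CI.

\citet{canonne2018} gave two tests with sublinear sample complexity, assuming that the sample size is a Poisson variable. One step of their analysis was repaired by \citet{kim2022comments}, and \citet{kim2022local} extended it to permutation tests, still under Poisson sampling. \citet{kim2024} then removed the Poisson assumption (their Theorem~1) and allowed a bounded number of random permutations (their Theorem~2). These two theorems are our subject.

The existing proof is spread over these papers. \citet{kim2024} establish four estimates for truncated binomial variables and combine them with negative association. They then follow \citet{canonne2018}, whose argument rests on a general variance theory for polynomial estimators and on a division of the categories of $Z$ into four classes. For the permutation tests they add the Dvoretzky--Kiefer--Wolfowitz inequality and rerun the proof of Theorem~5 of \citet{kim2022local}.

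Our proof uses none of these ingredients. It has four steps. (i)~Within a category of $Z$, we compare the U-statistic with an inner product of two averages over disjoint pairs. A single second moment then bounds the variance both before and after permutation (Lemma~\ref{lem:moments}). (ii)~The total signal is bounded below by a function of $Z_1,\ldots,Z_n$ whose variance is at most $16$ times its mean. This follows by deleting one observation at a time, so the dependence between category counts never enters (Lemma~\ref{lem:variance}). (iii)~One binomial identity and one Cauchy--Schwarz inequality bound that mean in all regimes together (Lemma~\ref{lem:mean}). (iv)~Markov's inequality, applied to the number of large permuted statistics, deals with the Monte Carlo step.

The individual tools are known. The statistics, the conditioning on counts and weights, and the lower bound $G$ for the signal come from \citet{canonne2018}. Lemma~\ref{lem:weights} is their version of the flattening argument of \citet{diakonikolas2016}, written in the U-statistic form of \citet{neykov2021}. Averaging over blocks goes back to \citet{hoeffding1963}. \citet{kim2022minimax} combined it with the symmetrization of \citet{duembgen1998} to obtain tail bounds for permuted U-statistics, and step~(i) borrows that combination. Variance bounds similar to Lemma~\ref{lem:moments} appear in \citet{canonne2018}, \citet{berrett2021} and \citet{kim2022minimax}. Step~(ii) is the self-bounding method \citep[Chapter~3]{boucheron2013}. The Efron--Stein inequality behind it is also used by \citet{kim2024}, for one binomial count at a time. Step~(iv) is close to the two moments method of \citet{kim2022minimax}, and power guarantees with few permutations were obtained for two-sample tests by \citet{domingo2023}. Our contribution is to arrange these tools into one short argument.

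\paragraph{Organization.} Section~\ref{sec:background} states the testing problem and Section~\ref{sec:statistics} defines the statistics. The two theorems appear in Section~\ref{sec:results}, followed by a discussion in Section~\ref{sec:discussion}. Appendix~\ref{app:lemmas} lists four lemmas, and Appendix~\ref{app:proofs} proves the theorems and the lemmas.

\paragraph{Notation.} Let $[a]=\{1,\ldots,a\}$ and $(x)_4=x(x-1)(x-2)(x-3)$, and let $e_q$ be the $q$th standard basis vector. The relation $x\lesssim y$ means $x\le Cy$ for an absolute constant $C$. A distribution $p$ on $[\ell_1]\times[\ell_2]$ is viewed as a matrix, $p^\otimes$ is the product of its marginals, and $\|\cdot\|_1$ is the sum of the absolute values of the entries.

\section{Background}\label{sec:background}

The data are $n$ i.i.d.\ copies $(X_i,Y_i,Z_i)$ of a vector with distribution $p_{X,Y,Z}$ on $[\ell_1]\times[\ell_2]\times[d]$, and $n$ is not random. As in \citet{canonne2018}, we take $\ell_1\ge\ell_2$. Let $\mathcal P_0$ be the set of distributions under which $X$ and $Y$ are independent given $Z$. For $\varepsilon\in(0,2]$, we test
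\[
H_0:\ p_{X,Y,Z}\in\mathcal P_0\qquad\text{versus}\qquad
H_1:\ p_{X,Y,Z}\in\mathcal P_1(\varepsilon)=\Bigl\{p:\inf_{q\in\mathcal P_0}\|p-q\|_1\ge\varepsilon\Bigr\}.
\]
The sample complexity of a level $\alpha$ test is the smallest $n$ at which its type II error is at most $\beta$ throughout $\mathcal P_1(\varepsilon)$.

Let $p_m$ be the distribution of $(X,Y)$ given $Z=m$, and put
\[
\lambda_m=np_Z(m),\qquad \varepsilon_m=\|p_m-p_m^\otimes\|_1\le2 .
\]
Categories with $p_Z(m)=0$ are omitted from all sums. Replacing each $p_m$ by $p_m^\otimes$ gives a member of $\mathcal P_0$. Hence, under $H_1$,
\begin{equation}\label{eq:far}
\sum_m\lambda_m\varepsilon_m\ge n\varepsilon .
\end{equation}
This is the only property of the alternative that we use.

\section{Test statistics}\label{sec:statistics}

Given weights $\eta_q\ge1$ for $q\in[\ell_1]$ and $\nu_r\ge1$ for $r\in[\ell_2]$, define an inner product and a norm on $\ell_1\times\ell_2$ matrices by
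\[
\langle A,A'\rangle=\sum_{q,r}\frac{A_{qr}A'_{qr}}{\eta_q\nu_r},\qquad \|A\|^2=\langle A,A\rangle .
\]
For a sample $D=((X_i,Y_i))_{i=1}^s$ with $s\ge4$, let $\phi_{ij}=e_{X_i}(e_{Y_i}-e_{Y_j})^\top$ and
\begin{equation}\label{eq:U}
U(D)=\frac1{(s)_4}\sum_{i_1,i_2,i_3,i_4\ \mathrm{distinct}}\langle\phi_{i_1i_2},\phi_{i_3i_4}\rangle .
\end{equation}
Let $\sigma_m$ be the number of observations with $Z_i=m$, kept in their original order. Each category with $\sigma_m\ge4$ supplies a set of weights and a \emph{test sample} of size $s_m$. We write $U_m$ for the resulting value of \eqref{eq:U}.

\subsection{Unweighted U-statistic}
All weights equal one and the test sample is the whole category. The statistic is
\[
T=\sum_{m:\,\sigma_m\ge4}\sigma_mU_m .
\]

\subsection{Weighted U-statistic}
In category $m$, let $t=\lfloor\sigma_m/4\rfloor-1$ and $t_j=\min(t,\ell_j)$ for $j=1,2$. Let $\eta_q-1$ be the number of times $X=q$ among the first $t_1$ observations. Let $\nu_r-1$ be the number of times $Y=r$ among the next $t_2$ observations. The test sample consists of observations $2t+1,\ldots,4t+4$. The at most three observations after these may be discarded or added to the test sample, and the proof covers both choices. The statistic is
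\[
T_W=\sum_{m:\,\sigma_m\ge4}\sigma_m\sqrt{\min(\sigma_m,\ell_1)\min(\sigma_m,\ell_2)}\;U_m .
\]

\subsection{A common form}
Both statistics can be written as
\begin{equation}\label{eq:S}
S=\sum_{m:\,\sigma_m\ge4}\sigma_m\,\omega(\sigma_m)\,U_m,\qquad
\omega(x)=\sqrt{\min(x,\kappa_1)\min(x,\kappa_2)} .
\end{equation}
For $T_W$ we take $\kappa_j=\ell_j$. For $T$ we take $\kappa_j=1$ and regard the weights as built from $t_1=t_2=0$ observations. In both cases $\omega(x)$ is nondecreasing, $\omega(x)/x$ is nonincreasing, $\omega(1)=1$, and $\omega(x)\le\min(x,\sqrt{\ell_1\ell_2})$. Moreover, every category with $\sigma_m\ge4$ satisfies
\begin{equation}\label{eq:sizes}
s_m\ge\max(4,\sigma_m/2),\qquad t_j\le\ell_j,\qquad (t_1+1)(t_2+1)\ge\omega(\sigma_m)^2/49 .
\end{equation}
This is immediate for $T$. For $T_W$ it follows from $\sigma_m\le4t+7\le7(t+1)$.

\section{Theoretical results}\label{sec:results}

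Put $\tau=\sqrt{\min(n,d)}$. The rates are built from
\begin{gather*}
N_1=\frac{d^{7/8}(\ell_1\ell_2)^{1/4}}{\varepsilon},\qquad
N_2=\frac{d^{6/7}(\ell_1\ell_2)^{2/7}}{\varepsilon^{8/7}},\\
N_3=\frac{d^{3/4}(\ell_1\ell_2)^{1/2}}{\varepsilon},\qquad
N_4=\frac{d^{2/3}\ell_1^{2/3}\ell_2^{1/3}}{\varepsilon^{4/3}},\qquad
N_5=\frac{(d\,\ell_1\ell_2)^{1/2}}{\varepsilon^2}.
\end{gather*}
Define
\begin{equation}\label{eq:N}
N=\begin{cases}
\max\bigl\{\min(N_1,N_2),\ d^{1/2}\ell_1\ell_2/\varepsilon^2\bigr\}&\text{if }S=T,\\[.3em]
\max\bigl\{\min(N_1,N_2),\ N_3,\ N_4,\ N_5\bigr\}&\text{if }S=T_W.
\end{cases}
\end{equation}
The second line is the general rate of \citet{kim2024}. When $\ell_1,\ell_2=O(1)$, the first line has order
\[
\max\Bigl\{\frac{d^{1/2}}{\varepsilon^2},\ \min\Bigl(\frac{d^{7/8}}{\varepsilon},\frac{d^{6/7}}{\varepsilon^{8/7}}\Bigr)\Bigr\},
\]
which is their rate for $T$.

\subsection{Sample complexity with a fixed critical value}

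\begin{theorem}[Multinomial sampling]\label{thm:fixed}
There is an absolute constant $C$ with the following property. Let $S\in\{T,T_W\}$, $\alpha,\beta\in(0,1)$ and $\zeta\ge C/\sqrt\alpha$. The test that rejects when $S>\zeta\tau$ has level $\alpha$ for every $n$. Its type II error is at most $\beta$ throughout $\mathcal P_1(\varepsilon)$ whenever
\[
n\ge C\max\{\zeta,\beta^{-2}\}\,N .
\]
\end{theorem}

\subsection{Sample complexity with permutations}

In each test sample, rearrange the $Y$ values by a uniform random permutation, independently across categories, and leave the weights unchanged. Let $S^\pi$ be the value of \eqref{eq:S} on the rearranged data. Repeating this independently $B$ times gives $S_1,\ldots,S_B$ and
\[
p_{\mathrm{perm}}=\frac{1+\#\{j\in[B]:S_j\ge S\}}{B+1}.
\]
Rejecting when $p_{\mathrm{perm}}\le\alpha$ is the \texttt{UCI} test of \citet{kim2024} if $S=T$, and their \texttt{wUCI\_split} test if $S=T_W$.

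\begin{theorem}[Permutation tests]\label{thm:perm}
There is an absolute constant $C$ with the following property. Let $S\in\{T,T_W\}$, $\alpha,\beta\in(0,1)$ and $B\ge\alpha^{-1}-1$. The test that rejects when $p_{\mathrm{perm}}\le\alpha$ has level $\alpha$ for every $n$. Its type II error is at most $\beta$ throughout $\mathcal P_1(\varepsilon)$ whenever
\[
n\ge C\max\{(\alpha\beta)^{-1},\beta^{-2}\}\,N .
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item For constant $\alpha$, $\beta$ and $\zeta$, these statements contain both parts of Theorems~1 and~2 of \citet{kim2024}. We refer to the numbering of the arXiv version.
\item Their Theorem~2 assumes $B\ge\max\{4(1-\alpha)/\alpha,\ 8\alpha^{-2}\log(4/\beta)\}$. Our condition is weaker and cannot be relaxed, since $p_{\mathrm{perm}}\ge1/(B+1)$.
\item The convention $\ell_1\ge\ell_2$ is used only at the end of Appendix~\ref{app:mean}. If $\ell_1<\ell_2$, the same proof applies with $\ell_1$ and $\ell_2$ exchanged in $N_4$.
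\end{itemize}
\end{remark}

\section{Discussion}\label{sec:discussion}

The proof shows where the terms of the rate come from. A category with expected count $\lambda$ adds a term of order $\lambda^{-2}$, $1$, $\sqrt{\lambda/\ell_2}$ or $\lambda/\sqrt{\ell_1\ell_2}$ to one Cauchy--Schwarz sum. These four terms give $\min(N_1,N_2)$, $N_3$, $N_4$ and $N_5$, respectively.

We have not tried to optimize the dependence on $\alpha$ and $\beta$. The argument also needs the weights to be independent of the test sample given $Z_1,\ldots,Z_n$. It therefore does not settle the question of \citet{kim2024} whether their \texttt{wUCI} test, which does not split the sample, attains the same rate.

\appendix

\section{Lemmas}\label{app:lemmas}

The first two lemmas concern a single category. In both, $p$ is an arbitrary distribution on $[\ell_1]\times[\ell_2]$.

\begin{lemma}[Moments]\label{lem:moments}
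Fix the weights, and put $\theta=\|p-p^\otimes\|^2$ and $b=\|p^\otimes\|^2$. Let $D$ consist of $s\ge4$ i.i.d.\ draws from $p$. Let $D^\pi=((X_i,Y_{\pi(i)}))_{i=1}^s$, where $\pi$ is an independent uniform permutation of $[s]$. Then
\begin{align*}
\mE\,U(D)&=\theta,&\mV\,U(D)&\lesssim\frac{\theta\sqrt{\theta+b}}{s}+\frac{\theta+b}{s^2},\\
\mE\,U(D^\pi)&=0,&\mV\,U(D^\pi)&\lesssim\frac{\theta+b}{s^2}.
\end{align*}
\end{lemma}

\begin{lemma}[Weights]\label{lem:weights}
Let $\eta_q-1$ and $\nu_r-1$ be the counts of $X=q$ and $Y=r$ in two independent i.i.d.\ samples from $p$, of sizes $t_1\le\ell_1$ and $t_2\le\ell_2$. Then
\[
\|p-p^\otimes\|^2\ge\frac{\|p-p^\otimes\|_1^2}{4\ell_1\ell_2}\quad\text{always, and}\quad
\mE\|p^\otimes\|^2\le\frac1{(t_1+1)(t_2+1)} .
\]
\end{lemma}

The other two lemmas concern the following function of $Z_1,\ldots,Z_n$:
\[
G=\sum_m\frac{\varepsilon_m^2}{4\ell_1\ell_2}\,g(\sigma_m),\qquad g(x)=x\,\omega(x)\,\one(x\ge4).
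\]

\begin{lemma}[Variance of the signal]\label{lem:variance}
$\mV\,G\le16\,\mE G$.
\end{lemma}

\begin{lemma}[Mean of the signal]\label{lem:mean}
Under $H_1$, if $n\ge16N$, then $\mE G\gtrsim\tau n/N$.
\end{lemma}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

\noindent\textbf{Conditional moments.} Let $\cF$ be generated by $Z_1,\ldots,Z_n$ and the observations used to build the weights. The role of each observation is determined by $Z_1,\ldots,Z_n$. So, given $\cF$, the weights are fixed, the test samples are independent, and the $m$th test sample is i.i.d.\ from $p_m$.

Let $\theta_m=\|p_m-p_m^\otimes\|^2$ and $b_m=\|p_m^\otimes\|^2$, in the norm of category $m$, and let $\omega_m=\omega(\sigma_m)$. With sums taken over $\{m:\sigma_m\ge4\}$, define the $\cF$-measurable variables
\[
M=\sum_m\sigma_m\omega_m\theta_m,\qquad V=\sum_m\omega_m^2b_m,\qquad R=\sqrt{M+V}.
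\]
Since $\omega_m\le\sigma_m$, we have $\sum_m\omega_m^2(\theta_m+b_m)\le R^2$. Lemma~\ref{lem:moments} and $s_m\ge\sigma_m/2$ give $\mE[S\mid\cF]=M$ and
\begin{equation}\label{eq:var}
\mV[S\mid\cF]\lesssim\sum_m\Bigl\{\sigma_m\omega_m\theta_m\cdot\omega_m\sqrt{\theta_m+b_m}+\omega_m^2(\theta_m+b_m)\Bigr\}\le MR+R^2 .
\end{equation}
At most $\tau^2$ categories have $\sigma_m\ge4$. Lemma~\ref{lem:weights}, applied given $Z_1,\ldots,Z_n$, and \eqref{eq:sizes} therefore give
\begin{equation}\label{eq:MV}
M\ge G,\qquad \mE V\le49\tau^2 .
\end{equation}

\medskip
\noindent\textbf{Type I error.} Under $H_0$ we have $M=0$, so $\mE S^2\lesssim\mE V\lesssim\tau^2$. Thus $\mP(S>\zeta\tau)\lesssim\zeta^{-2}$, and this probability is at most $\alpha$ when $C$ is large.

\medskip
\noindent\textbf{Type II error.} Under $H_1$, put $\Gamma=\mE G/\tau$. Lemma~\ref{lem:mean} gives $\Gamma\gtrsim n/N$, so we may assume $\Gamma\ge1$ by taking $C$ large. Consider the event
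\[
\cE=\{M\ge\Gamma\tau/2,\ V\le\Gamma\tau^2\}\in\cF .
\]
By \eqref{eq:MV}, Lemma~\ref{lem:variance}, and the inequalities of Chebyshev and Markov,
\[
\mP(\cE^c)\le\mP(G<\mE G/2)+\mP(V>\Gamma\tau^2)\le\frac{64}{\Gamma\tau}+\frac{49}{\Gamma}\le\frac{113}{\Gamma}.
\]
On $\cE$ we have
\begin{equation}\label{eq:ratio}
\frac{R^2}{M^2}=\frac1M+\frac V{M^2}\le\frac6\Gamma .
\end{equation}
Chebyshev's inequality and \eqref{eq:var} then give $\mP(S\le M/2\mid\cF)\lesssim R/M+R^2/M^2\lesssim\Gamma^{-1/2}$ on $\cE$. Hence
\begin{equation}\label{eq:key}
\mP(\cE^c)+\mP(\cE,\ S\le M/2)\lesssim\Gamma^{-1/2}.
\end{equation}
For large $C$, the assumption on $n$ ensures that $\Gamma\ge4\zeta$ and that the left side of \eqref{eq:key} is at most $\beta$. On $\cE$ we then have $M/2\ge\zeta\tau$, so acceptance implies $S\le M/2$. The type II error is therefore at most $\beta$. \qed

\subsection{Proof of Theorem~\ref{thm:perm}}

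Let $j_\alpha=\lfloor\alpha(B+1)\rfloor$. Since $\alpha(B+1)\ge1$, we have $j_\alpha\ge\alpha(B+1)/2$. The test accepts exactly when at least $j_\alpha$ of $S_1,\ldots,S_B$ are at least $S$.

\medskip
\noindent\textbf{Type I error.} We recall the standard argument \citep[see][]{hemerik2018}. Under $H_0$ and given $\cF$, permuting $Y$ values within test samples does not change the law of the data. Let $\pi_1,\ldots,\pi_B$ be the rearrangements drawn by the test, and let $\pi_0$ be another independent one. Then $(S,S_1,\ldots,S_B)$ has the law of $(S^{\pi_0},S^{\pi_0\pi_1},\ldots,S^{\pi_0\pi_B})$. This vector is exchangeable, because $\pi_0,\pi_0\pi_1,\ldots,\pi_0\pi_B$ are i.i.d.\ uniform. In any list of $B+1$ numbers, at most $j_\alpha$ entries are equalled or exceeded by fewer than $j_\alpha$ other entries. So the test rejects with probability at most $j_\alpha/(B+1)\le\alpha$.

\medskip
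\noindent\textbf{Type II error.} We keep the notation of Appendix~\ref{app:fixed}, and again $\Gamma\gtrsim n/N$ and $\Gamma\ge1$. Given $\cF$, the summands of $S^\pi$ are independent, and they are centered by Lemma~\ref{lem:moments}. The same lemma gives
\[
\mE[(S^\pi)^2\mid\cF]\lesssim\sum_m\omega_m^2(\theta_m+b_m)\le R^2 .
\]
By \eqref{eq:ratio}, it follows that $\mP(\cE,\ S^\pi>M/2)\lesssim1/\Gamma$. If the test accepts and $S>M/2$, then at least $j_\alpha$ of the $S_j$ exceed $M/2$. Markov's inequality for their number, together with \eqref{eq:key}, yields
\[
\mP(p_{\mathrm{perm}}>\alpha)\le\mP(\cE^c)+\mP(\cE,\ S\le M/2)+\frac B{j_\alpha}\,\mP(\cE,\ S^\pi>M/2)\lesssim\frac1{\sqrt\Gamma}+\frac1{\alpha\Gamma}.
\]
For large $C$, the assumption on $n$ makes this probability at most $\beta$. \qed

\subsection{Proof of Lemma~\ref{lem:moments}}

\noindent\textbf{Reduction to disjoint pairs.} The sum in \eqref{eq:U} is unchanged if $\phi_{ij}$ is replaced by
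\[
\psi_{ij}=\tfrac12(\phi_{ij}+\phi_{ji})=\tfrac12(e_{X_i}-e_{X_j})(e_{Y_i}-e_{Y_j})^\top .
\]
Let $k=\lfloor s/4\rfloor\ge s/7$, let $\xi_u=\psi_{2u-1,2u}$ for $u\in[2k]$, and put
\[
W=\frac1{k^2}\sum_{u=1}^k\sum_{v=k+1}^{2k}\langle\xi_u,\xi_v\rangle .
\]
Then $U$ is the average of $W$ over all $s!$ orderings of the sample. The sample $D$ is exchangeable. So is $D^\pi$, since reordering it by a permutation $\gamma$ amounts to reordering $D$ by $\gamma$ and replacing $\pi$ by $\gamma^{-1}\pi\gamma$. For either sample, $U$ is thus an average of variables distributed as $W$. Hence $\mE U=\mE W$ and, by convexity, $\mV\,U\le\mV\,W$.

\medskip
\noindent\textbf{One second moment.} Let $K_{ij}=\one(X_i=X_j)/\eta_{X_i}$ and $L_{ij}=\one(Y_i=Y_j)/\nu_{Y_i}$, and write $\Delta=p-p^\otimes$. For $i\ne j$ and $i'\ne j'$, the probability of $\{X_i=X_j=q,\ Y_{i'}=Y_{j'}=r\}$ is $p_{qr}^2$, $p_{qr}p^\otimes_{qr}$ or $(p^\otimes_{qr})^2$, according as $\{i,j\}$ and $\{i',j'\}$ share two, one or no indices. Each of these is at most $(p^\otimes_{qr}+|\Delta_{qr}|)^2$. As the weights are at least one,
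\[
\mE\bigl[K_{ij}^2L_{i'j'}^2\bigr]\le\sum_{q,r}\frac{(p^\otimes_{qr}+|\Delta_{qr}|)^2}{\eta_q^2\nu_r^2}\le2(\theta+b).
\]
For the sample $D$,
\[
\langle\xi_1,\xi_2\rangle=\tfrac14(K_{13}-K_{14}-K_{23}+K_{24})(L_{13}-L_{14}-L_{23}+L_{24}).
\]
For $D^\pi$ the same formula holds with $L_{\pi(i)\pi(j)}$ in place of $L_{ij}$. Condition on $\pi$ and apply Minkowski's inequality to the sixteen products. For both samples and all $u\ne v$, we obtain
\begin{equation}\label{eq:rho}
\mE\langle\xi_u,\xi_v\rangle^2\le\rho^2:=32(\theta+b).
\end{equation}

\medskip
\noindent\textbf{The original sample.} Here the $\xi_u$ are i.i.d.\ with mean $\Delta$, so $\mE W=\theta$. Let $\Sigma$ be the second moment matrix of $\xi_1$ in an orthonormal basis for $\langle\cdot,\cdot\rangle$. Its Frobenius norm satisfies $\|\Sigma\|_F^2=\mE\langle\xi_1,\xi_2\rangle^2\le\rho^2$, and therefore
\[
\mE\langle\xi_1,\Delta\rangle^2\le\|\Delta\|^2\,\|\Sigma\|_F\le\theta\rho .
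\]
Now expand $\mV\,W$ into covariances. Two summands with no common index are independent. At most $2k^3$ ordered pairs of summands share exactly one index, and each such pair has covariance $\mV\langle\xi_1,\Delta\rangle\le\theta\rho$. The $k^2$ diagonal terms are each at most $\rho^2$. Thus $\mV\,W\le2\theta\rho/k+\rho^2/k^2$.

\medskip
\noindent\textbf{The permuted sample.} Exchanging $\pi(2u-1)$ and $\pi(2u)$ preserves the law of $D^\pi$. It changes the sign of $\xi_u$ and fixes every other $\xi_v$. Hence each summand of $W$ has mean zero. A product of two different summands also has mean zero, because some $\xi_u$ occurs in it exactly once. By \eqref{eq:rho}, $\mV\,W\le\rho^2/k^2$. \qed

\subsection{Proof of Lemma~\ref{lem:weights}}

We have $\sum_{q,r}\eta_q\nu_r=(\ell_1+t_1)(\ell_2+t_2)\le4\ell_1\ell_2$, so the first claim is the Cauchy--Schwarz inequality. For the second, let $w=p_X(q)>0$. Since $\eta_q-1$ is $\mathrm{Binomial}(t_1,w)$,
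\[
\mE\frac1{\eta_q}=\int_0^1\mE z^{\eta_q-1}\,dz=\int_0^1(1-w+wz)^{t_1}\,dz\le\frac1{(t_1+1)w}.
\]
Therefore $\mE\sum_qp_X(q)^2/\eta_q\le1/(t_1+1)$, and likewise $\mE\sum_rp_Y(r)^2/\nu_r\le1/(t_2+1)$. The two sums are independent and their product is $\|p^\otimes\|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:variance}}

Let $G_i$ be the value of $G$ computed without $Z_i$. The Efron--Stein inequality \citep[Theorem~3.1]{boucheron2013} gives
\[
\mV\,G\le\sum_{i=1}^n\mE(G-G_i)^2 .
\]
For completeness, let $\mE_i$ denote integration over $Z_i$ alone. Then $G-\mE G$ is the sum of the orthogonal martingale increments $\mE[G-\mE_iG\mid Z_1,\ldots,Z_i]$. The $i$th increment has second moment at most $\mE(G-\mE_iG)^2\le\mE(G-G_i)^2$, which proves the inequality.

For every integer $x\ge1$,
\[
0\le g(x)-g(x-1)\le4\,\omega(x)\,\one(x\ge4).
\]
This is clear for $x\le4$. For $x\ge5$ it follows from $\omega(x)\ge\omega(x-1)\ge\omega(x)(x-1)/x$. Put $c_m=\varepsilon_m^2/(4\ell_1\ell_2)$, so that $c_m\,\omega(x)\le1$ for all $x$. Deleting any one of the $\sigma_m$ observations in category $m$ changes only the $m$th term of $G$. Hence
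\[
\sum_{i=1}^n(G-G_i)^2\le16\sum_m\sigma_m\,c_m^2\,\omega(\sigma_m)^2\,\one(\sigma_m\ge4)\le16\,G .
\]
Taking expectations completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:mean}}\label{app:mean}

Since $N\ge\varepsilon^{-2}\ge1/4$, we have $n\ge4$.

\medskip
\noindent\textbf{One category.} Let $\sigma\sim\mathrm{Binomial}(n,w)$ with $\lambda=nw>0$, and let $\sigma'\sim\mathrm{Binomial}(n-4,w)$. For integers $x\ge4$ we have $g(x)\ge(x)_4\,\omega(x)/x^3$ and $(x)_4\binom nx=(n)_4\binom{n-4}{x-4}$. Hence
\[
\mE g(\sigma)\ge(n)_4\,w^4\;\mE\biggl[\frac{\omega(\sigma'+4)}{(\sigma'+4)^3}\biggr].
\]
Put $\bar\lambda=\max(\lambda,1)$. By Markov's inequality, $\sigma'+4\le6\bar\lambda$ with probability at least $1/2$. Since $\omega(x)/x^3$ is nonincreasing, $\omega$ is nondecreasing and $(n)_4\gtrsim n^4$, we get $\mE g(\sigma)\gtrsim\lambda^4\omega(\bar\lambda)/\bar\lambda^3$. In particular,
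\begin{equation}\label{eq:cost}
\frac{\lambda^2}{\mE g(\sigma)}\lesssim\frac1{\lambda^2}+\frac{\lambda}{\omega(\lambda)}\,\one(\lambda\ge1).
\end{equation}

\medskip
\noindent\textbf{Combining categories.} Let $J=\{m:\lambda_m\ge n\varepsilon/(4d)\}$. Because $\varepsilon_m\le2$, the categories outside $J$ contribute at most $n\varepsilon/2$ to the sum in \eqref{eq:far}. By the Cauchy--Schwarz inequality and \eqref{eq:cost},
\begin{align*}
\frac{n^2\varepsilon^2}{4}\le\Bigl(\sum_{m\in J}\lambda_m\varepsilon_m\Bigr)^2
&\le\sum_{m\in J}\varepsilon_m^2\,\mE g(\sigma_m)\cdot\sum_{m\in J}\frac{\lambda_m^2}{\mE g(\sigma_m)}\\
&\lesssim\ell_1\ell_2\,\mE G\cdot\Bigl(\frac{d^3}{n^2\varepsilon^2}+Q\Bigr),
\end{align*}
where $Q=\sum_{m:\,\lambda_m\ge1}\lambda_m/\omega(\lambda_m)$. Rearranging and using $\tau\le\sqrt d$ in the second term,
\begin{equation}\label{eq:final}
\frac{\tau}{\mE G}\lesssim\frac{\ell_1\ell_2\,d^3\,\tau}{n^4\varepsilon^4}+\frac{\ell_1\ell_2\sqrt d\;Q}{n^2\varepsilon^2}.
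\end{equation}
The first term equals $\min\{(N_1/n)^4,(N_2/n)^{7/2}\}$, which is at most $N/n$ because $n\ge N$.

For $S=T$ we have $Q\le n$, so the second term is at most $N/n$ by \eqref{eq:N}.

For $S=T_W$, the ratio $\lambda/\omega(\lambda)$ is one of $1$, $\sqrt{\lambda/\ell_2}$ and $\lambda/\sqrt{\ell_1\ell_2}$, since $\ell_1\ge\ell_2$. Using $\sum_m\lambda_m=n$ and $\sum_m\sqrt{\lambda_m}\le\sqrt{nd}$, we obtain
\[
Q\le d+\sqrt{nd/\ell_2}+n/\sqrt{\ell_1\ell_2}.
\]
The second term of \eqref{eq:final} is then at most $(N_3/n)^2+(N_4/n)^{3/2}+N_5/n\le3N/n$.

In both cases $\tau/\mE G\lesssim N/n$, as claimed. \qed

\end{document}
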